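\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the inducing theorem for rare events]{A short proof of the inducing theorem for rare events outside the base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Inducing, hitting times, point processes, shadow sets, clustering}
\subjclass[2020]{37A50, 37B20, 60G55, 60G70}

\begin{abstract}
Bansard-Tresse and Freitas showed that the successive visits of an ergodic system to small target sets have the same limit law as the visits of a first return map to the shadows of those sets in its base. We give a short proof of this theorem, using only Birkhoff's ergodic theorem and the continuity theorem for Laplace transforms. The original statement has two hypotheses. We dispense with the first, on the delay between shadow and target, and we show that the second is necessary.
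\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A first return map often mixes much better than the system from which it is built, so one would like to compute the statistics of rare events for the former and carry them over to the latter. Bruin, Saussol, Troubetzkoy and Vaienti \cite{BSTV03} did this for the return time to balls around typical points of the base. Haydn, Winterberg and Zweim\"uller \cite{HWZ14} then allowed arbitrary small subsets of the base. The passage from the first visit to the whole sequence of visits, that is, to Rare Events Point Processes (REPP), was made in \cite{FFTV16}, and a version which also records the positions of the visits is \cite[Theorem~11.1]{Zwe22}.

In all these works the targets lie in the base. For the first hitting time, Zweim\"uller \cite{Zwe19} lifted this restriction by replacing the target with a subset of the base through which orbits must pass on their way to it, provided that the resulting delay is negligible. Bansard-Tresse and Freitas \cite[Theorem~2.7]{BF23} obtained the corresponding theorem for the whole sequence of visits. They assume that the delay is negligible, and also that an orbit in the target is unlikely to come back to it before reaching the base. This is the main abstract result of their paper. Together with estimates specific to each class of maps, which we do not revisit, it leads them to a dichotomy between Poisson and compound Poisson limits for Misiurewicz--Thurston maps and for doubly intermittent maps.

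The only proof of that theorem known to us is the original one, which goes through a third process, the visits of the original map to the shadow set. This process is compared with the induced one by quoting the inducing theorem for targets inside the base and a theorem on changing the initial measure \cite[Theorem~11.1 and Proposition~3.1]{Zwe22}. It is then compared with the visits to the target by an induction on the number of visits. The induction controls both the delays and the order in which the two kinds of visit occur, and it draws tightness from the assumed convergence, so it has to be run once for each implication.

Our goal is to give a direct proof. We label each visit to the target by the number of returns to the base that have taken place so far. Once zeros and repetitions are deleted, these labels are \emph{exactly} the times at which the induced orbit visits the shadow. Hence there is no delay to estimate, and the ergodic theorem compares each label with the time of the corresponding visit. Repetitions are handled by a geometric series, because we work with Laplace transforms. The outcome is one inequality, valid for every target set, which gives both implications at once. No earlier inducing theorem, induction or tightness argument is involved, and the case of targets inside the base is proved along with the rest. This is done in Section~\ref{sec:main}. In Section~\ref{sec:hypotheses} we use the same inequality to show that the hypothesis we keep is necessary.

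Several ingredients are borrowed. Changing the clock by means of the ergodic theorem underlies \cite{BSTV03,HWZ14,FFTV16,Zwe22}, and our label is the lap number familiar from suspension flows (see \cite{MT04}). The averaging argument which changes the initial measure is that of Eagleson \cite{Eag76} and Zweim\"uller \cite{Zwe07}; we write out the few lines that we need. The formula for the measure of the shadow and the idea of a union bound for repeated visits come from \cite{BF23}. Laplace transforms of return times were already used by Hirata \cite{Hir93}. The simplification comes from applying the change of clock directly at the visits to the target.

\section{Inducing for targets in arbitrary position}
\label{sec:main}

Throughout, $T$ is an ergodic measure preserving map, not necessarily invertible, of a probability space $(\mathcal X,\mathscr B,\mu)$. For $B\in\mathscr B$ with $\mu(B)>0$, put
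\[
\mu_B=\frac{\mu(\,\cdot\cap B)}{\mu(B)},\qquad r_B(x)=\inf\{j\geq1\colon T^jx\in B\}.
\]
Almost every orbit visits $B$ infinitely often, and we ignore the null sets on which this fails. We fix a base $A\in\mathscr B$ with $\mu(A)>0$. Its first return map is $T_A\colon A\to A$, $T_Ax=T^{r_A(x)}x$.

\begin{defn}[Interarrival times]
Let $t_1(x)<t_2(x)<\cdots$ be the integers $j\geq1$ with $T^jx\in B$. The interarrival times process of $B$ is
\[
\Phi_B=(t_1,\ t_2-t_1,\ t_3-t_2,\ \dots).
\]
For $B\subset A$, the induced process $\Phi^A_B$ is defined on $A$ in the same way, with $T_A$ in place of $T$.
\end{defn}

The partial sums of $\mu(B)\Phi_B$ are the positive atoms of the REPP of $B$.

\begin{defn}[Asymptotically rare events]
A sequence $(E_n)_{n\in\N}$ in $\mathscr B$ is asymptotically rare if $0<\mu(E_n)\to0$.
\end{defn}

\begin{defn}[Shadow set]
The excursion of $x\in A$ is the orbit segment $x,Tx,\dots,T^{r_A(x)-1}x$. The shadow of $E\in\mathscr B$ consists of the points of $A$ whose excursion meets $E$:
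\[
E'=\bigcup_{k\geq0}A\cap\{r_A>k\}\cap T^{-k}E.
\]
\end{defn}

If $\mu(E)>0$, then almost every orbit starting in $A$ reaches $E$ and hence passes through $E'$, so that $\mu(E')>0$.

\begin{notation}
The symbol $\xRightarrow{\ \nu\ }$ stands for convergence in law, as $n\to\infty$, when the initial point has distribution $\nu$. The space $[0,\infty)^{\N}$ carries the product topology.
\end{notation}

We can now state the theorem.

\begin{thm}\label{thm:main}
Let $(E_n)_{n\in\N}$ be asymptotically rare and assume that
\begin{equation}\label{eq:H}
\mu_{E_n}(r_{E_n}<r_A)\longrightarrow0. \tag{H}
\end{equation}
Then $\mu(E_n')/\mu(E_n)\to1$ and, for every random element $\Phi$ of $[0,\infty)^{\N}$,
\begin{equation}\label{eq:equivalence}
\mu_A(E_n')\,\Phi^A_{E_n'}\xRightarrow{\ \mu_A\ }\Phi
\qquad\text{if and only if}\qquad
\mu(E_n)\,\Phi_{E_n}\xRightarrow{\ \mu\ }\Phi.
\end{equation}
\end{thm}

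\begin{rem}
This is \cite[Theorem~2.7]{BF23} without the additional assumption made there that $\mu(E_n')\,r_{E_n}\to0$ in $\mu_{E_n'}$-probability.
\end{rem}

\begin{rem}\label{rem:laplace}
The continuity theorem \cite[Theorem~5.3]{Kal02} says that random vectors $Z_n$ in $[0,\infty)^d$ converge in law to a random vector $Z$ in $[0,\infty)^d$ if and only if $\mathbb E\,e^{-\lambda\cdot Z_n}\to\mathbb E\,e^{-\lambda\cdot Z}$ for all $\lambda\in[0,\infty)^d$. Convergence in law in $[0,\infty)^{\N}$ amounts to convergence in law of the first $d$ coordinates for every $d$, or equivalently of the first $d$ partial sums. It is therefore characterised by the Laplace transforms of these partial sums. Dropping the final zeros of $\lambda$, we may always suppose that $\lambda_d>0$.
\end{rem}

We shall also use the elementary inequality
\begin{equation}\label{eq:exp}
|e^{-u}-e^{-cu}|\leq|c-1|\qquad(u,c\geq0).
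\end{equation}
For $c\leq1$ it follows from the convexity bound $e^{-cu}\leq ce^{-u}+1-c$. For $c>1$, apply that case to $cu$ and $1/c$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Until the last paragraph we work with a single, arbitrary set $E$ of positive measure. Write
\[
a=\mu(A),\qquad \varepsilon=\mu(E),\qquad D=E\cap\{r_E<r_A\},\qquad \delta=\mu(D)/\varepsilon.
\]
Let $t_1<t_2<\cdots$ be the positive times at which the $T$-orbit of $x$ visits $E$. For $x\in A$, let $s_1<s_2<\cdots$ be the positive times at which its $T_A$-orbit visits $E'$. By invariance,
\begin{equation}\label{eq:early}
\mu(t_1\leq m)\leq m\varepsilon\qquad(m\geq0).
\end{equation}
For integers $j\geq0$ and $m\geq1$, put
\[
S_j=\sum_{l=1}^{j}\one_A\circ T^l,\qquad
\eta_m=\sup_{j\geq m}\Big|\frac{S_j}{aj}-1\Big|,\qquad
\omega_m=\int\eta_m\dd\mu .
\]
These quantities do not depend on $E$. Since $\eta_m\leq1/a$, Birkhoff's theorem and bounded convergence give $\omega_m\to0$.

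Fix integers $m,d\geq1$ and numbers $\lambda_1,\dots,\lambda_d\geq0$ with $\lambda_d>0$, and let $\Lambda=\lambda_1+\dots+\lambda_d$. We are going to compare
\[
U=\varepsilon\sum_{i=1}^d\lambda_it_i
\qquad\text{with}\qquad
V=\frac{\varepsilon}{a}\sum_{i=1}^d\lambda_is_i
\qquad\text{by way of}\qquad
W=\frac{\varepsilon}{a}\sum_{i=1}^d\lambda_iS_{t_i}.
\]

\medskip
\noindent\textbf{The measure of the shadow.}
Let $G=E\cup\{r_E<r_A\}$, so that $E'=G\cap A$. We have $r_E(x)<r_A(x)$ exactly when $Tx\in G\setminus A$. By invariance,
\begin{equation}\label{eq:shadow}
\mu(E')=\mu(G)-\mu(G\setminus A)=\mu(G)-\mu(r_E<r_A)=\mu(E\setminus D)=(1-\delta)\varepsilon.
\end{equation}

\medskip
\noindent\textbf{The change of clock.}
On $\{t_1>m\}$ we have $|S_{t_i}/a-t_i|\leq\eta_mt_i$ for all $i$, and hence $|W/U-1|\leq\eta_m$. Using \eqref{eq:exp} on this set and \eqref{eq:early} for its complement, we get
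\begin{equation}\label{eq:clock}
\int|e^{-U}-e^{-W}|\dd\mu\leq\omega_m+m\varepsilon.
\end{equation}

\medskip
\noindent\textbf{The visits to the shadow.}
Let $x\in A$ and $k\geq1$. The excursion of $T_A^kx$ consists of the points $T^jx$ with $S_j(x)=k$. Thus $T_A^kx\in E'$ if and only if $k=S_{t_i}$ for some $i$. In other words,
\begin{center}
\emph{$s_1<s_2<\cdots$ is obtained from $S_{t_1}\leq S_{t_2}\leq\cdots$ by deleting zeros and repetitions.}
\end{center}
A zero can occur only if $x\in E'$. A repetition $S_{t_i}=S_{t_{i+1}}$ means that $A$ is not visited at any time in $(t_i,t_{i+1}]$, that is, $T^{t_i}x\in D$. Consequently $V\geq W$ on $A$, with equality outside the set
\[
R=E'\cup\{x\colon T^jx\in D\text{ for some }1\leq j<t_d(x)\}.
\]
Since $U\geq\lambda_d\varepsilon j$ whenever $j<t_d$,
\begin{equation}\label{eq:repeat}
\int_Re^{-U}\dd\mu
\leq\mu(E')+\sum_{j\geq1}e^{-\lambda_d\varepsilon j}\mu(T^{-j}D)
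\leq\varepsilon+\frac{\delta\varepsilon}{e^{\lambda_d\varepsilon}-1}
\leq\varepsilon+\frac{\delta}{\lambda_d}.
\end{equation}
On $A$ we have $0\leq e^{-W}-e^{-V}\leq\one_Re^{-W}\leq\one_Re^{-U}+|e^{-U}-e^{-W}|$. Together with \eqref{eq:clock} and \eqref{eq:repeat}, this gives
\begin{equation}\label{eq:UV}
\int_A|e^{-U}-e^{-V}|\dd\mu\leq2\omega_m+3m\varepsilon+\frac{\delta}{\lambda_d}.
\end{equation}

\medskip
\noindent\textbf{The change of initial measure.}
Let $1\leq j\leq m$. On $\{t_1>m\}$ we have $U\circ T^j=U-\Lambda j\varepsilon$, so \eqref{eq:early} yields $\int|e^{-U}\circ T^j-e^{-U}|\dd\mu\leq(\Lambda+1)m\varepsilon$. Hence
\[
\int_Ae^{-U}\dd\mu=\int(\one_A\circ T^j)(e^{-U}\circ T^j)\dd\mu
\]
differs from $\int(\one_A\circ T^j)\,e^{-U}\dd\mu$ by at most $(\Lambda+1)m\varepsilon$. Averaging over $j=1,\dots,m$ and using $|S_m/m-a|\leq\eta_m$, we obtain
\begin{equation}\label{eq:measure}
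\Big|\int_Ae^{-U}\dd\mu-a\int e^{-U}\dd\mu\Big|\leq\omega_m+(\Lambda+1)m\varepsilon.
\end{equation}

\medskip
\noindent\textbf{Conclusion.}
Adding \eqref{eq:UV} and \eqref{eq:measure} and dividing by $a$, we arrive at
\begin{equation}\label{eq:main}
\Big|\int e^{-U}\dd\mu-\int e^{-V}\dd\mu_A\Big|
\leq\frac1a\Big(3\omega_m+(\Lambda+4)m\varepsilon+\frac{\delta}{\lambda_d}\Big).
\end{equation}
The first integral is the Laplace transform of $\mu(E)(t_1,\dots,t_d)$ under $\mu$. By \eqref{eq:shadow}, the Laplace transform of $\mu_A(E')(s_1,\dots,s_d)$ under $\mu_A$ is $\int e^{-(1-\delta)V}\dd\mu_A$, which is within $\delta$ of the second integral by \eqref{eq:exp}.

Now take $E=E_n$. Then $\varepsilon\to0$, and $\delta\to0$ by \eqref{eq:H}, so \eqref{eq:shadow} gives $\mu(E_n')/\mu(E_n)\to1$. Letting first $n\to\infty$ and then $m\to\infty$ in \eqref{eq:main}, we see that the difference of the two Laplace transforms tends to $0$. By Remark~\ref{rem:laplace}, this proves both implications in \eqref{eq:equivalence}.
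\end{proof}

When $E_n\subset A$, we have $E_n'=E_n$ and $r_A\leq r_{E_n}$, so the theorem includes the case of targets inside the base. We record two further cases in which \eqref{eq:H} comes for free. They correspond to \cite[Corollaries~2.9 and~2.10]{BF23}.

\begin{cor}
Let $\mathcal X$ be a metric space with its Borel $\sigma$-algebra. Suppose that the orbit of $\zeta\in\mathcal X$ first meets the interior of $A$ at time $q\geq0$, and that $T$ is continuous at $T^j\zeta$ for $0\leq j<q$. Let $(E_n)_{n\in\N}$ be asymptotically rare balls centred at $\zeta$, with radii tending to $0$. Then \eqref{eq:equivalence} holds, and $\mu(E_n')=\mu(E_n)$ for all large $n$.
\end{cor}

\begin{proof}
For large $n$, continuity gives $T^qE_n\subset A$, which settles the case $q=0$. Let $q\geq1$. For $0<j<q$ we have $T^j\zeta\neq\zeta$, since otherwise $T^{q-j}\zeta=T^q\zeta$ would contradict the minimality of $q$. So, for large $n$, we also have $T^jE_n\cap E_n=\emptyset$ for these $j$, and therefore $r_A\leq q\leq r_{E_n}$ on $E_n$. Apply Theorem~\ref{thm:main} and \eqref{eq:shadow}.
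\end{proof}

In general an excursion may contain a whole cluster of visits to the target. The induced system then describes the last visit of each such cluster, with no further hypothesis.

\begin{cor}
Let $(E_n)_{n\in\N}$ be asymptotically rare and put $L_n=E_n\cap\{r_A\leq r_{E_n}\}$. Then $\mu(L_n)=\mu(E_n')$ and, for every random element $\Phi$ of $[0,\infty)^{\N}$,
\[
\mu_A(E_n')\,\Phi^A_{E_n'}\xRightarrow{\ \mu_A\ }\Phi
\qquad\text{if and only if}\qquad
\mu(L_n)\,\Phi_{L_n}\xRightarrow{\ \mu\ }\Phi.
\]
\end{cor}

\begin{proof}
The equality of measures is \eqref{eq:shadow}; in particular $(L_n)_{n\in\N}$ is asymptotically rare. The last visit to $E_n$ within an excursion is a visit to $L_n$, so $L_n'=E_n'$. On $L_n$ we have $r_A\leq r_{E_n}\leq r_{L_n}$. Hence Theorem~\ref{thm:main} applies to $(L_n)_{n\in\N}$.
\end{proof}

\section{The role of the two hypotheses}
\label{sec:hypotheses}

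This section is not needed for Theorem~\ref{thm:main}. We first show that \eqref{eq:H} holds whenever the two processes have a common limit.

\begin{prop}
Let $(E_n)_{n\in\N}$ be asymptotically rare. If both convergences in \eqref{eq:equivalence} hold for the same random element $\Phi=(\phi_1,\phi_2,\dots)$ of $[0,\infty)^{\N}$, then \eqref{eq:H} holds.
\end{prop}

\begin{proof}
Put $\delta_n=\mu_{E_n}(r_{E_n}<r_A)$ and let $Y_n$ be the first coordinate of $\frac{\mu(E_n)}{\mu(A)}\Phi^A_{E_n'}$. When $d=1$, the set $R$ in the proof of Theorem~\ref{thm:main} is just $E'$, because $D\subset E$. The term $\delta/\lambda_d$ can then be omitted from \eqref{eq:repeat}, and hence from \eqref{eq:main}. So the second convergence in \eqref{eq:equivalence} implies $Y_n\xRightarrow{\ \mu_A\ }\phi_1$. By \eqref{eq:shadow}, the first one gives $(1-\delta_n)Y_n\xRightarrow{\ \mu_A\ }\phi_1$.

Let $\delta_*$ be a limit point of $(\delta_n)$. Then $(1-\delta_*)\phi_1$ and $\phi_1$ have the same law. The non-negative variable $e^{-(1-\delta_*)\phi_1}-e^{-\phi_1}$ thus has mean zero, so $\delta_*\phi_1=0$ almost surely. On the other hand, by \eqref{eq:early},
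\[
\mathbb P\big(\phi_1<\tfrac12\big)\leq\liminf_{n\to\infty}\mu\big(\mu(E_n)\,r_{E_n}<\tfrac12\big)\leq\tfrac12 .
\]
Therefore $\delta_*=0$.
\end{proof}

\begin{rem}
In the applications of \cite{BF23}, the hypothesis on the delay is checked by means of tail estimates for $r_A$. For targets disjoint from $A$ it is in fact always satisfied. Indeed, in that case $r_{E_n}<r_A$ on $E_n'$, and so
\[
\int\mu(E_n')\,r_{E_n}\dd\mu_{E_n'}\leq\int_{E_n'}r_A\dd\mu\longrightarrow0,
\]
because $\mu(E_n')\leq\mu(E_n)\to0$ and $\int_Ar_A\dd\mu=1$ by Kac's formula.
\end{rem}

\end{document}
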